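\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cantor}{{}^{\omega}2}
\newcommand{\Baire}{{}^{\omega}\omega}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Nbhd}{\boldsymbol{N}}
\newcommand{\density}{\mathscr{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Rng}{Rng}

\begin{document}
\title[Analytic sets as ranges of density functions]{A short proof that analytic sets are ranges of density functions in the Cantor space}
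\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 28A05}

\begin{abstract}
Andretta and Camerlo proved that for every analytic \(S\subseteq(0;1)\) there is a closed subset of the Cantor space whose density exists everywhere and has range \(S\cup\{0,1\}\), and that for Borel \(S\) each value in \(S\) can be taken exactly once. We prove both statements by one short argument, which uses a geometric series and a substitution of words. The same construction can be carried out continuously in a parameter, and this gives their completeness theorem for the family of compact sets with a prescribed range.
\end{abstract}
\maketitle

\section{Statement of the main results}
Let \(\mu\) be the coin-tossing measure on \(\Cantor\), and let \(\Nbhd_s\) be the set of points extending the finite sequence \(s\). For measurable \(A\subseteq\Cantor\) put
\[
\density_A(z)=\lim_{m\to\infty}\frac{\mu(A\cap\Nbhd_{z\res m})}{\mu(\Nbhd_{z\res m})}
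\]
wherever the limit exists, and call \(A\) \textbf{solid} if it exists for every \(z\). By Lebesgue's theorem \(\density_A\) is \(0\) or \(1\) almost everywhere. Its range is always analytic, and Andretta and Camerlo \cite[Theorems 5.1 and 5.3]{AC} discovered that the intermediate values obey no other restriction: every analytic \(S\subseteq(0;1)\) satisfies \(\ran\density_A=S\cup\{0,1\}\) for some solid \(A\), closed or open as one wishes, and if \(S\) is Borel then \(A\) can be chosen so that no value in \(S\) is taken twice. Our purpose is to give a simpler proof of this result (Theorem~\ref{th:main}).

From \cite{AC} we keep the general plan, which is to label the nodes of a tree with real numbers and to fill the gaps of a null Cantor set according to the labels. We also keep the idea of reading a point of \(\Baire\) from the runs of \(0\)s in a binary sequence. The proof in \cite{AC} reparametrizes \(S\) by a Lipschitz map, stretches the tree, and fills the gaps with specially built sets that have a prescribed real measure and only the densities \(0\) and \(1\). The Borel case then takes a second argument, with two Cantor--Bendixson decompositions and a separate theorem for countable \(S\).

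Two changes remove all of these steps. First, we use one fixed Cantor set, and a gap that opens at coordinate \(2n\) is filled according to its first \(n\) digits only. Because of this delay the density equals the limit of the labels, for any labelling, and clopen fillings suffice (Proposition~\ref{prop:labels}). Second, we code the Baire space by a \emph{bijection} with this Cantor set (Lemma~\ref{lem:coding}). No countable set of points is left over, so the Borel case needs no further work.

Both steps have relatives in the literature. Sets of reals with prescribed density on a null set go back to Goffman \cite{Go}, and deCamp \cite{dC} obtained every intermediate density at the points of a Cantor set. Proposition~\ref{prop:labels} is in the spirit of the theorem of Petruska and Laczkovich \cite{PL} on extending Baire class one functions from null sets to approximately continuous functions. The use of truncations in Section~\ref{sec:main} is akin to Sierpi\'nski's representation of analytic sets as ranges of one-sidedly continuous functions \cite{Si}. Labellings of the binary tree whose limits form a given analytic set also occur in \cite[Section 3]{BEK}. None of these results is used below.

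As in \cite{AC}, the main result yields a universal analytic set (Corollary~\ref{cor:universal}). In Section~\ref{sec:projective}, which is not needed for the main result, we realize all the sections of an analytic set by a continuous family of compact sets (Theorem~\ref{th:uniform}). This is a continuous form of the uniform universality considered in \cite{LZ}. It replaces the tree reductions in the proof of \cite[Theorems 5.5 and 6.3]{AC}, which determine the complexity of the family of compact sets with a given range (Theorem~\ref{th:range}). The other complexity computations of \cite{AC} are not treated here.

\section{Notation and preliminaries}
We use the notation of \cite{AC,Ke}. Thus \(\lh s\) is the length of \(s\), the symbol \(\conc\) denotes concatenation, \(s\conc D=\{s\conc x\mid x\in D\}\), and \(0^{(j)}\) is the sequence of \(j\le\omega\) zeros. The \textbf{truncations} of \(y\in\Baire\) are the points
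\[
y^{[n]}=(y\res n)\conc0^{(\omega)}\qquad(n\in\omega).
\]

The proof of the main result relies on just one fact from descriptive set theory \cite[14.1 and 13.7]{Ke}:
\begin{equation}\label{eq:classical}
\parbox{0.82\textwidth}{every analytic set \(S\) of reals is the image of a closed set \(F\subseteq\Baire\) under a continuous map \(c\colon F\to S\), and if \(S\) is Borel then \(F\) and \(c\) can be chosen with \(c\) injective.}
\end{equation}
We may assume in \eqref{eq:classical} that \(F\) \emph{contains the truncations of its members}. Indeed, a nonempty \(F\) is the set of branches of a pruned tree. Rename the immediate successors of each node so that one of them is called \(0\). This replaces \(F\) by a homeomorphic closed set with the stated property.

For the applications, \(\KK\) is the Polish space of compact subsets of \(\Cantor\). Its topology is generated by the sets \(\{K\mid K\cap\Nbhd_s\neq\emptyset\}\) and their complements. The section \(\{r\mid(p,r)\in E\}\) of a set of pairs \(E\) is written \(E_{(p)}\), and \(2\)-\(\bSigma^1_1\) is the class of differences of two analytic sets. A set in a pointclass \(\bGamma\) is \textbf{\(\bGamma\)-complete} if every \(\bGamma\) subset of a zero-dimensional Polish space is a continuous preimage of it. Such spaces embed as closed subsets of \(\Baire\) \cite[7.8]{Ke}, so for our pointclasses it is enough to consider subsets of \(\Baire\).

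\section{Two constructions}
Let \(T\) be the tree of finite binary sequences that vanish at all even coordinates. Its set of branches
\[
C=\{z\in\Cantor\mid\forall n\ z(2n)=0\}
\]
is closed and null.

\subsection{From labels to densities}
An \textbf{exit of order \(n\)} is a sequence \(t\conc1\) with \(t\in T\) and \(\lh t=2n\). The sets \(\Nbhd_s\), for \(s\) an exit, partition \(\Cantor\setminus C\). For each \(n\in\omega\) and \(r\in[0;1]\) fix a clopen set \(D(n,r)\), different from \(\emptyset\) and \(\Cantor\), whose measure is within \(2^{-n}\) of \(r\). Given any \(\varphi\colon T\to[0;1]\), let
\[
O_\varphi=\bigcup_{n\in\omega}\ \bigcup_{s\text{ exit of order }n}s\conc D\bigl(n,\varphi(s\res n)\bigr),
\qquad K_\varphi=C\cup O_\varphi .
\]

\begin{proposition}\label{prop:labels}
The set \(O_\varphi\) is open, \(K_\varphi\) is closed, and they have the same density function \(\density\). Moreover:
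\begin{enumerate}
\item[(a)] \(\density\) is defined at every point outside \(C\), and its set of values there is \(\{0,1\}\);
\item[(b)] if \(z\in C\), then \(\density(z)=\lim_n\varphi(z\res n)\), each side existing if the other does.
\end{enumerate}
\end{proposition}

\begin{proof}
Each \(D(n,r)\) and its complement are open and nonempty, hence so are \(O_\varphi\) and \(\Cantor\setminus K_\varphi\). These two sets partition the complement of the null set \(C\). This proves everything except (b).

Fix \(z\in C\) and \(m\in\omega\), and put \(k=\lceil m/2\rceil\). Choose a point of \(\Nbhd_{z\res m}\) at random. Its even coordinates below \(2k\) are \(0\) and the others are fair coin tosses, so it passes through an exit \(s\) of order \(n\) with probability \(2^{k-n-1}\), for each \(n\ge k\). Note that \(s\) extends \(z\res m\). If \(n\le m\), then \(s\res n=z\res n\), so the probability of lying in \(K_\varphi\), given \(s\), is within \(2^{-n}\le2^{-k}\) of \(\varphi(z\res n)\). The orders \(n>m\) have total probability \(2^{k-m-1}\le2^{-k}\). Hence
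\[
\left|\frac{\mu(K_\varphi\cap\Nbhd_{z\res m})}{\mu(\Nbhd_{z\res m})}-a_k\right|\le2\cdot2^{-k},
\qquad\text{where}\quad a_k=\sum_{n\ge k}2^{k-n-1}\varphi(z\res n).
\]
If \(\varphi(z\res n)\to r\), then \(a_k\to r\), since the weights add up to \(1\). The converse follows from \(\varphi(z\res k)=2a_k-a_{k+1}\).
\end{proof}

\subsection{Coding the Baire space}

\begin{lemma}\label{lem:coding}
There is a bijection \(\pi\colon C\to\Baire\) such that, for every \(z\in C\), the points \(\pi(z^{[n]})\) are truncations of \(\pi(z)\) and converge to \(\pi(z)\).
\end{lemma}

\begin{proof}
A \textbf{block} is a finite sequence \(0^{(j)}\conc i\) with \(i\ge1\). Cutting after each nonzero entry writes a point of \(\Baire\), in a unique way, as infinitely many blocks or as finitely many blocks followed by \(0^{(\omega)}\). The points of \(C\) are those whose blocks all have the form \(0^{(2j+1)}\conc1\). Fix a bijection from the blocks of this form onto the set of all blocks; both sets are countably infinite. Let \(\pi\) apply it block by block, leaving a final \(0^{(\omega)}\) unchanged. Then \(\pi\) is a bijection.

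The point \(z^{[n]}\) consists of the first few blocks of \(z\) followed by \(0^{(\omega)}\). So \(\pi(z^{[n]})\) consists of equally many initial blocks of \(\pi(z)\) followed by \(0^{(\omega)}\). Every block is included once \(n\) is large, so \(\pi(z^{[n]})\to\pi(z)\).
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}[Andretta--Camerlo]\label{th:main}
Let \(S\subseteq(0;1)\) be analytic. There are a closed set and an open set, both solid, whose common density function has range \(S\cup\{0,1\}\). If \(S\) is Borel, they can be chosen so that each \(r\in S\) is the density at exactly one point.
\end{theorem}

\begin{proof}
Take \(c\colon F\to S\) as in \eqref{eq:classical}, with \(F\) closed under truncations and \(c\) injective if \(S\) is Borel. Extend \(c\) by \(0\) outside \(F\), and label \(T\) by
\[
\varphi(t)=c\bigl(\pi(t\conc0^{(\omega)})\bigr).
\]
Let \(z\in C\), \(y=\pi(z)\) and \(y_n=\pi(z^{[n]})\), so that \(\varphi(z\res n)=c(y_n)\). By Lemma~\ref{lem:coding} the \(y_n\) are truncations of \(y\) converging to \(y\). If \(y\in F\), then all \(y_n\) lie in \(F\), and \(c(y_n)\to c(y)\) by continuity. If \(y\notin F\), then \(y_n\notin F\) for large \(n\) because \(F\) is closed, and again \(c(y_n)\to0=c(y)\).

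By Proposition~\ref{prop:labels}, the density of \(K_\varphi\) and of \(O_\varphi\) therefore exists everywhere: it is \(c\circ\pi\) on \(C\), and takes exactly the values \(0\) and \(1\) elsewhere. As \(\pi\) is a bijection, the range is \(S\cup\{0,1\}\), and each \(r\in S\) is taken as many times as it is taken by \(c\).
\end{proof}

Let \(\mathcal U=\{(K,r)\in\KK\times(0;1)\mid r\in\ran\density_K\}\). We recover the parametrizations of \cite[Theorem 5.4]{AC}.

\begin{corollary}\label{cor:universal}
The set \(\mathcal U\) is \(\varSigma^1_1\). Its sections at solid sets \(K\) are exactly the analytic subsets of \((0;1)\), so \(\mathcal U\) is universal. Its sections at those solid \(K\) for which \(\density_K\) takes no value in \((0;1)\) twice are exactly the Borel subsets of \((0;1)\).
\end{corollary}

\begin{proof}
For compact \(K\),
\[
\mu(K\cap\Nbhd_s)=\inf_{n\ge\lh s}2^{-n}\,\bigl|\{t\in{}^{n}2\mid s\subseteq t\wedge K\cap\Nbhd_t\ne\emptyset\}\bigr| .
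\]
So the relation \(\density_K(z)=r\) is arithmetical in \((K,z,r)\), and \(\mathcal U\) is \(\varSigma^1_1\). If no intermediate value is taken twice, then \(\mathcal U_{(K)}\) is a continuous injective image of the Borel set \(\{(z,r)\mid\density_K(z)=r\in(0;1)\}\), hence Borel by the Lusin--Souslin theorem \cite[15.1]{Ke}. The rest is Theorem~\ref{th:main}.
\end{proof}

\section{Projective subsets of \texorpdfstring{\(\KK\)}{K}}\label{sec:projective}
If solidity is not required, unwanted values can be erased by making the labels oscillate.

\begin{theorem}\label{th:uniform}
For every analytic \(E\subseteq\Baire\times(0;1)\) there is a continuous \(f\colon\Baire\to\KK\) such that \(\ran\density_{f(p)}=E_{(p)}\cup\{0,1\}\) for all \(p\).
\end{theorem}

\begin{proof}
If \(E=\emptyset\), let \(f(p)=\Nbhd_{\langle0\rangle}\). Otherwise let \(y\mapsto(b(y),c(y))\) map \(\Baire\) continuously onto \(E\). Use the metric \(d\) on \(\Baire\) that equals \(2^{-j}\) when the first disagreement is at \(j\), and let \(e_n\in\{0,1\}\) be the parity of \(n\). For \(t\in T\) of length \(n\) put \(y_t=\pi(t\conc0^{(\omega)})\) and
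\[
\delta_p(t)=\max\{d(b(y_t),p),2^{-n}\},\qquad
\varphi_p(t)=(1-\delta_p(t))\,c(y_t)+\delta_p(t)\,e_n .
\]
Then \(\varphi_p(t)\in[0;1]\) depends on \(p\) only through \(p\res n\). Let \(f(p)=K_{\varphi_p}\). If \(s\in T\), then \(f(p)\) meets \(\Nbhd_s\) for all \(p\). If \(s\notin T\), then \(s\) extends an exit, of order \(n\) say, and \(f(p)\cap\Nbhd_s\) is determined by \(p\res n\). Thus \(f\) is continuous.

Let \(z\in C\), \(y=\pi(z)\) and \(\delta=d(b(y),p)\). Since \(y_{z\res n}\to y\), the labels \(\varphi_p(z\res n)\) tend to \((1-\delta)c(y)\) along even \(n\) and to \((1-\delta)c(y)+\delta\) along odd \(n\). They converge exactly when \(b(y)=p\), and then the limit is \(c(y)\). By Proposition~\ref{prop:labels},
\[
\ran\density_{f(p)}=\{c(y)\mid b(y)=p\}\cup\{0,1\}=E_{(p)}\cup\{0,1\}.\qedhere
\]
\end{proof}

\begin{theorem}[Andretta--Camerlo]\label{th:range}
Let \(S\subseteq(0;1)\) be analytic. The set
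\[
\Rng(S)=\{K\in\KK\mid\ran\density_K=S\cup\{0,1\}\}
\]
is \(\bPi^1_1\)-complete if \(S\) is empty, \(2\)-\(\bSigma^1_1\)-complete if \(S\) is countable and nonempty, and \(\bPi^1_2\)-complete if \(S\) is uncountable.
\end{theorem}

\begin{proof}
By the Lebesgue density theorem, \(\{0,1\}\subseteq\ran\density_K\) is equivalent to the Borel condition \(0<\mu(K)<1\). The conditions \(\mathcal U_{(K)}\subseteq S\) and \(S\subseteq\mathcal U_{(K)}\) are both \(\bPi^1_2\). If \(S\) is countable, the first is \(\bPi^1_1\) and the second is \(\bSigma^1_1\); if \(S=\emptyset\), the second is vacuous. This gives the upper bounds.

Let \(P\subseteq\Baire\) belong to the relevant pointclass. By Theorem~\ref{th:uniform} it is enough to find an analytic \(E\subseteq\Baire\times(0;1)\) such that \(E_{(p)}=S\) if and only if \(p\in P\).
\begin{itemize}
\item If \(S=\emptyset\), take \(E=(\Baire\setminus P)\times(0;1)\).
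\item If \(S\) is countable and nonempty, write \(P=P_0\setminus P_1\) with \(P_0,P_1\) analytic, pick \(r\in(0;1)\setminus S\), and take \(E=(P_0\times S)\cup(P_1\times\{r\})\).
\item If \(S\) is uncountable, it contains a copy \(Y\) of the Cantor space \cite[29.1]{Ke}. Since \(Y\) is Borel isomorphic to \(\Baire\), we can write \(P=\{p\mid\forall r\in Y\ (p,r)\in G\}\) with \(G\subseteq\Baire\times Y\) analytic. Take \(E=G\cup(\Baire\times(S\setminus Y))\).\qedhere
\end{itemize}
\end{proof}

\end{document}
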